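# Determinants of $n$-Laplacians on orbifold Riemann surfaces by induction on the weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teo expressed the regularized determinant of the Laplacian on $n$-differentials of a cofinite hyperbolic surface, with cusps and cone points, through the Selberg zeta function, with explicit constants. We give a short proof of the full theorem. Raising $n$ by one multiplies both sides of the formula by the same rational function. The case $n=0$ follows from the classical trace formula for functions by a Cauchy integral. No Green's function, orbital integral or trace formula in nonzero weight is used.

## 1. Introduction

### 1.1 Definitions

Let $X=\Gamma\backslash\mathbb H$ have finite area, genus $g$, $q$ cusps, and cone points of orders $m_1,\dots,m_v$. Sums and products over $m$ run through this list. Put
$$\kappa=\frac{\operatorname{Area}(X)}{2\pi}=2g-2+q+\sum_m\Big(1-\frac1m\Big).$$
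The Selberg zeta function is $Z(\sigma)=\prod_\ell\prod_{p\ge0}(1-e^{-(\sigma+p)\ell})$ for $\operatorname{Re}\sigma>1$, where $\ell$ runs through the lengths of the primitive hyperbolic conjugacy classes.

For an integer $n\ge0$, write $f|_n\gamma=(f\circ\gamma)(\gamma')^n$. Let $H_n$ be the Hilbert space of functions with $f|_n\gamma=f$ for all $\gamma\in\Gamma$ and $\int_X|f|^2y^{2n-2}\,dx\,dy<\infty$. The $n$-Laplacian on $H_n$ is
$$\Delta_n=-4y^{2-2n}\,\partial_z\,y^{2n}\,\partial_{\bar z}.$$

Choose $\eta_i\in\mathrm{PSL}(2,\mathbb R)$ conjugating the integer translations to the stabilizer $\Gamma_i$ of the $i$-th cusp. The Eisenstein series are
$$E_i(\cdot,\sigma;n)=\sum_{\gamma\in\Gamma_i\backslash\Gamma}y^{\sigma-n}\big|_n\eta_i^{-1}\gamma\qquad(\operatorname{Re}\sigma>1).$$
The zeroth Fourier coefficient of $E_i|_n\eta_j$ is $\delta_{ij}y^{\sigma-n}+\Phi_n(\sigma)_{ij}\,y^{1-\sigma-n}$. This defines the scattering matrix $\Phi_n$, which continues meromorphically. Put
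$$\varphi_n=\det\Phi_n,\qquad A=q-\operatorname{tr}\Phi_n(\tfrac12).$$
We will see that $A$ does not depend on $n$. If $q=0$, then $\varphi_n=1$ and $A=0$.

Write the eigenvalues of $\Delta_n$, with multiplicity, as $\lambda_k=r_k^2+(n-\frac12)^2$. For an even function $h$, set
$$\operatorname{Tr}_n(h)=\sum_kh(r_k)-\frac1{4\pi}\int_{\mathbb R}h(r)\,\frac{\varphi_n'}{\varphi_n}\big(\tfrac12+ir\big)\,dr .$$
Throughout, the variables $s,t,u$ are linked by
$$s=u-n+\tfrac12,\qquad t=u+n-\tfrac12 .$$
Thus $st=s(s+2n-1)$ and $r_k^2+u^2=\lambda_k+st$. For real $u>|n-\frac12|$, let $h_w(r)=(r^2+u^2)^{-w}$ and define
$$F_n(u)=\det\big(\Delta_n+s(s+2n-1)\big)=\exp\Big(-\partial_w\operatorname{Tr}_n(h_w)\big|_{w=0}\Big).$$
Here $\operatorname{Tr}_n(h_w)$ is continued from large $\operatorname{Re}w$; our proof includes this continuation. Other values of $s$ are reached by continuing $F_n$ analytically.

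Let $d_n=\dim\ker\Delta_n$, and let $n_0$ be the order of $\varphi_0$ at $0$. As in [T21], define
$${\det}'\Delta_n=\lim_{s\to0}\frac{F_n(u)}{(st)^{d_n}}\quad(n\ge1),\qquad {\det}'\Delta_0=\lim_{s\to0}\frac{F_0(u)}{(st)^{1-n_0}}.$$

### 1.2 The theorem

Let $\alpha_m(k)\in\{0,\dots,m-1\}$ be the residue of $k$ modulo $m$, and put
$$b_m(k)=\frac{2\alpha_m(k)+1-m}{2m},\qquad \beta_m(n)=\frac{m^2-1}{6m}-\frac{\alpha_m(n)\,(m-\alpha_m(n))}{m}.$$
Then $b_m(-1-k)=-b_m(k)$, and $b_m$ sums to zero over a period. Let $\Gamma_2$ be the reciprocal of Barnes's $G$-function and $\zeta$ the Riemann zeta function. Define
$$I_n(u)=(2\pi)^{2u}e^{4\zeta'(-1)-2u^2}\,\frac{\Gamma_2(s)^2\,\Gamma_2(t+1)^2\,\Gamma(t+1)^{2n-1}}{\Gamma(s)^{2n+1}},$$
$$P_n(u)=\frac{2\pi\,\Gamma(s)\,\Gamma(t+1)}{2^{2u}\,\Gamma(u+\frac12)^2\,\Gamma(u+1)^2},$$
$$Q_{m,n}(u)=m^{\beta_m(n)}\prod_{k=0}^{m-1}\Gamma\Big(\frac{s+k}m\Big)^{b_m(k-n)}\Gamma\Big(\frac{t+1+k}m\Big)^{b_m(k+n)},$$
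and
$$G_n=I_n^{\kappa/2}P_n^{q/2}\prod_mQ_{m,n},\qquad D_n=2\kappa\zeta'(-1)+\frac q2\log2\pi+\sum_m\beta_m(n)\log m .$$
In the notation of [T21], $u^{A/2}G_n(u)$ is exactly $Z_\infty(s)Z_{\rm ell}(s)Z_{\rm par}(s)e^{Bu^2+D}$, with $B=-\kappa$ and $D=D_n$. We have only distributed the exponential among the three factors.

**Theorem** ([T21, Theorems 6.1 and 6.2]). *Let $n\ge0$.*

**(a)** *We have $F_n(u)=u^{A/2}\,G_n(u)\,Z(u+\frac12)$.*

**(b)** *We have*
$${\det}'\Delta_0=\mathcal C_0\lim_{s\to0}\frac{Z(s)}{s^{2g-1+q-n_0}},\qquad{\det}'\Delta_1=\mathcal C_1Z'(1),\qquad{\det}'\Delta_n=\mathcal C_nZ(n)\quad(n\ge2),$$
*where*
$$\mathcal C_0=(-1)^{\frac A2+1-n_0}\,2^{q-\frac A2}\,(2\pi)^{-\frac{q+\kappa}2}e^{D_0-\frac\kappa4}\prod_m\Big\{m^{\frac{1-m}m}\prod_{k=1}^{m-1}\Gamma\big(\tfrac km\big)^{2b_m(k)}\Big\}$$
*and, for $n\ge1$,*
$$\begin{aligned}\mathcal C_n={}&\frac{(n-\frac12)^{A/2}\,e^{D_n-\kappa(n-\frac12)^2}}{(2n-1)^{d_n}}\Big[(2\pi)^{2n-1}\Gamma_2(2n)^2\Gamma(2n)^{2n-1}\Big]^{\kappa/2}\Big[\frac{2^{2n-1}}{\pi\Gamma(2n)}\Big]^{q/2}\\&\times\prod_m\Big\{m^{b_m(-n)}\prod_{k=1}^{m-1}\Gamma\big(\tfrac km\big)^{b_m(k-n)}\prod_{k=0}^{m-1}\Gamma\big(\tfrac{2n+k}m\big)^{b_m(k+n)}\Big\}.\end{aligned}$$

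### 1.3 Earlier proofs and what is new

For compact smooth surfaces, such formulas are due to D'Hoker and Phong [DP], Sarnak [Sa] and Voros [Vo]. In that setting Bolte and Steiner [BS] obtained the higher-weight determinants from the scalar one. For $n=0$ with cusps, see Efrat [E], Koyama [K] and Teo [T20].

I know of two treatments of general $n$ with both cusps and cone points. Both go through a trace formula in nonzero weight.

- Gong [G] starts from the trace formula of Fischer's monograph [F]. Gong's result also allows real weights and multiplier systems, and is the one used in recent work such as [JSS].
- Teo [T21] derives the trace formula directly. This takes a hypergeometric Green's function, an inversion formula, a long elliptic orbital integral, a ${}_4F_3$ transformation for the parabolic term, and Maass–Selberg relations in weight $n$. The constants are then found from a heat expansion and a sum evaluated by computer algebra.

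The theorem is not new. The contribution is a proof that avoids all of these steps. It has two parts.

1. We prove, for every cofinite group and with explicit integers $e_n$, the recursion
$$F_n(u)=s^{e_n}\,t^{e_n+q}\,F_{n-1}(u).$$
Cone points enter only through Riemann–Roch, and the continuous spectrum contributes exactly $t^q$. The function $G_n$ obeys the same recursion, by the difference equations of $\Gamma$ and $\Gamma_2$.
2. One Cauchy integral (Lemma 1) gives the factor $t^q$. The same integral evaluates the identity, elliptic and parabolic terms for $n=0$ together, leaving no constants of integration to determine.

The raising and lowering operators we use are those of Maass [M]. Their use to compare spectra is classical ([R], and [BS] for determinants in the compact case). Lemma 1 is a variant of the contour method for determinants (see [KM]). It reflects the principle in [Vo] that a zeta determinant is normalized by its expansion at infinity.

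### 1.4 Classical results used

Apart from Riemann–Roch and standard properties of $\Gamma$ and $\psi=\Gamma'/\Gamma$, we quote the following four facts. No determinant formula is quoted, even for $n=0$.

**(i) Selberg's trace formula for functions** [Se, H, Ve]. The matrix $\Phi_0$ is meromorphic, is regular on $\operatorname{Re}\sigma=\frac12$, and satisfies $\Phi_0(\sigma)\Phi_0(1-\sigma)=I$. In particular $\Phi_0(\frac12)$ has eigenvalues $\pm1$, so $A/2$ is a nonnegative integer.

Let $h$ be even, holomorphic and $O((1+|r|)^{-2-\varepsilon})$ in a strip $|\operatorname{Im}r|\le\frac12+\varepsilon$. Put $\hat h(x)=\frac1{2\pi}\int h(r)e^{-irx}dr$ and $\theta_l=\pi l/m$. Then, with absolute convergence on both sides,
$$\begin{aligned}\operatorname{Tr}_0(h)={}&\frac\kappa2\int_{\mathbb R}h(r)\,r\tanh\pi r\,dr+\sum_m\sum_{l=1}^{m-1}\frac1{2m\sin\theta_l}\int_{\mathbb R}\frac{h(r)\,e^{-2\theta_lr}}{1+e^{-2\pi r}}\,dr\\&-\frac q{2\pi}\int_{\mathbb R}h(r)\big(\log2+\psi(1+ir)\big)\,dr+\frac A4h(0)+\operatorname{Hyp}(h),\end{aligned}\tag{1}$$
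where
$$\operatorname{Hyp}(h)=\sum_\ell\sum_{k\ge1}\frac{\ell\,\hat h(k\ell)}{2\sinh(k\ell/2)}.$$

**(ii) Self-adjointness** [R]. The operator $\Delta_n$ is essentially self-adjoint on the smooth elements of $H_n$ with compact support in $X$.

**(iii) Barnes's function** [B]. We have $\Gamma_2(1)=1$, $\Gamma_2(z+1)=\Gamma_2(z)/\Gamma(z)$, and
$$(\log\Gamma_2)'(z+1)=z+\tfrac12-\tfrac12\log2\pi-z\psi(z+1).$$
As $z\to\infty$ in $|\arg z|\le\frac34\pi$, we have $\log\Gamma_2(z+1)=S(z)+O(1/|z|)$, where
$$S(z)=-\tfrac12z^2\log z+\tfrac34z^2-\tfrac z2\log2\pi+\tfrac1{12}\log z-\zeta'(-1).$$

**(iv) The zeta function at $0$ and $1$** ([H, Ve]; see also [T20, §2]). The function $Z$ is meromorphic on $\mathbb C$, has a simple zero at $1$, and has order $2g-1+q-n_0$ at $0$. This fact is also taken as known in [T21]. We need it only so that the limits in (b) for $n=0,1$ exist and are nonzero.

## 2. A Cauchy integral

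**Lemma 1.** *Let $L$ be holomorphic on a neighbourhood of the half-plane $\operatorname{Re}z\ge0$, with $L'$ of at most polynomial growth on the imaginary axis. Suppose that, as $z\to\infty$ in this half-plane,*
$$L(z)=c_1z^2\big(\log z-\tfrac12\big)+c_2z\log z+c_3z+c_4\log z+O(1/|z|).\tag{2}$$
*Then for $u>0$ the function*
$$M(w)=\frac1{2\pi}\int_{\mathbb R}(r^2+u^2)^{-w}L'(ir)\,dr$$
*continues meromorphically from large $\operatorname{Re}w$ to $\operatorname{Re}w>-\frac12$. It is regular at $0$, and $-M'(0)=L(u)$.*

*Proof.* Integration by parts gives $M(w)=-wJ_L(w)$, where
$$J_f(w)=\frac1\pi\int_{\mathbb R}\frac{ir\,f(ir)}{(r^2+u^2)^{w+1}}\,dr .$$
So it suffices to check, for each of the five summands $f$ in (2), that $J_f$ continues with at most a simple pole at $0$, and that its constant Laurent coefficient there is $f(u)$.

Let $f$ be the remainder. Then $zf(z)$ is bounded and continuous on the closed half-plane and holomorphic inside. Hence $J_f$ is holomorphic for $\operatorname{Re}w>-\frac12$. Closing the contour to the right gives
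$$J_f(0)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{2zf(z)}{u^2-z^2}\,dz=f(u).$$

For the other summands, Euler's beta integral and the reflection formula give
$$J_{z^\nu}(w)=\frac{u^{\nu-2w}\,\Gamma(w-\nu/2)}{\Gamma(-\nu/2)\,\Gamma(w+1)}\qquad(-2<\nu<2\operatorname{Re}w).$$
For $\nu$ near $1$, the right side is regular at $w=0$ with value $u^\nu$. This settles $f=z$ and, after differentiating in $\nu$, also $f=z\log z$.

At $\nu=0$ and $\nu=2$, the factor $1/\Gamma(-\nu/2)$ vanishes, with derivative $-\frac12$ and $\frac12$ respectively. Therefore
$$J_{\log z}=-\frac{u^{-2w}}{2w},\qquad J_{z^2}=0,\qquad J_{z^2\log z}=\frac{u^{2-2w}}{2w(w-1)}.$$
The constant coefficients are $\log u$, $0$ and $u^2(\log u-\frac12)$, as required. ∎

## 3. Part (a) for $n=0$

Put $L=\log G_0=\kappa L_I+qL_P+\sum_mL_m$, where
$$\begin{aligned}L_I(z)&=z\log2\pi-z^2+2\zeta'(-1)+2\log\Gamma_2(z+\tfrac12)-\log\Gamma(z+\tfrac12),\\L_P(z)&=\tfrac12\log2\pi-z\log2-\log\Gamma(z+1),\\L_m(z)&=\frac{m^2-1}{6m}\log m+2\sum_{k=0}^{m-1}b_m(k)\log\Gamma(x_k),\qquad x_k=\frac{z+k+\frac12}m .\end{aligned}$$
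These functions are holomorphic for $\operatorname{Re}z>-\frac12$.

### Step 1. Rewriting the trace formula

We claim that (1) can be written as
$$\operatorname{Tr}_0(h)=\frac1{2\pi}\int_{\mathbb R}h(r)L'(ir)\,dr+\frac A4h(0)+\operatorname{Hyp}(h).\tag{3}$$
Since $h$ is even, only the even parts of the densities matter. We use $\psi(x)-\psi(1-x)=-\pi\cot\pi x$.

First, $L_P'(z)=-\log2-\psi(z+1)$, which gives the third term of (1).

Next, (iii) gives $L_I'(z)=-2z\psi(z+\frac12)$. Its even part is $-\pi z\tan\pi z$, which equals $\pi r\tanh\pi r$ at $z=ir$. This gives the first term.

Finally, $L_m'(z)=\frac2m\sum_kb_m(k)\psi(x_k)$. The substitution $(z,k)\mapsto(-z,m-1-k)$ sends $x_k$ to $1-x_k$ and changes the sign of $b_m(k)$. So the even part of $L_m'$ is $-\frac\pi m\sum_kb_m(k)\cot\pi x_k$. The even part of $e^{-2\theta r}/(1+e^{-2\pi r})$ is $\cosh((\pi-2\theta)r)/(2\cosh\pi r)$. It therefore remains to prove
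$$-2\sum_{k=0}^{m-1}b_m(k)\cot\pi x_k=\sum_{l=1}^{m-1}\frac{\cos((\pi-2\theta_l)z)}{\sin\theta_l\,\cos\pi z}.$$
Both sides have period $m$ and tend to $0$ as $|\operatorname{Im}z|\to\infty$, the left side because $\sum_kb_m(k)=0$. Their poles are simple and lie in $\frac12+\mathbb Z$. At $z=-k-\frac12$ with $0\le k<m$, the left side has residue $(m-1-2k)/\pi$. The right side has residue
$$\frac1\pi\sum_{l=1}^{m-1}\frac{\sin(2k+1)\theta_l}{\sin\theta_l}=\frac1\pi\sum_{p=-k}^k\sum_{l=1}^{m-1}e^{2\pi ipl/m}=\frac{m-1-2k}\pi .$$
By Liouville's theorem the two sides agree. This proves (3).

### Step 2. The function $L$ satisfies the hypotheses of Lemma 1

The derivatives just computed are $O(|z|\log|z|)$ at infinity in $\operatorname{Re}z\ge0$. To check (2), write $\approx$ for equality up to $O(1/|z|)$ in this half-plane. By (iii),
$$2\log\Gamma_2(z+\tfrac12)-\log\Gamma(z+\tfrac12)\approx S(z-\tfrac12)+S(z+\tfrac12)\approx2S(z)+\tfrac14S''(z),$$
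and $S''(z)\approx-\log z$. Hence
$$L_I(z)\approx-z^2\big(\log z-\tfrac12\big)-\tfrac1{12}\log z .$$
Stirling's formula, $\log\Gamma(z+\frac12+c)\approx(z+c)\log z-z+\frac12\log2\pi$, gives
$$L_P(z)\approx-\big(z+\tfrac12\big)\log z+(1-\log2)z .$$
Lastly, $x_k=\frac zm+\frac12+b_m(k)$, while $\sum_kb_m(k)=0$ and $2\sum_kb_m(k)^2=\frac{m^2-1}{6m}$. So Stirling's formula gives
$$L_m(z)\approx\frac{m^2-1}{6m}\Big(\log m+\log\frac zm\Big)=\frac{m^2-1}{6m}\log z .$$
Thus $L$ has the form (2).

### Step 3. Taking $h=h_w$

For $u>\frac12$ and $\operatorname{Re}w>1$, the function $h_w$ is admissible in (3). We continue each term to $w=0$ and apply $-\partial_w|_{w=0}$. By Lemma 1, the first term gives $\log G_0(u)$. The second term is $\frac A4u^{-2w}$, which gives $\frac A2\log u$.

For the third term, write $h_w(r)=\Gamma(w)^{-1}\int_0^\infty\tau^{w-1}e^{-\tau(r^2+u^2)}d\tau$. Then
$$\hat h_w(x)=\frac1{\Gamma(w)}\int_0^\infty\tau^{w-1}e^{-\tau u^2-x^2/4\tau}\frac{d\tau}{\sqrt{4\pi\tau}} .$$
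For $x>0$ the last integral is entire in $w$, and at $w=0$ it equals $e^{-ux}/x$.

Choose $\varepsilon>0$ with $(1-\varepsilon)u>\frac12$. Since $\tau u^2+x^2/4\tau\ge ux$, the integral is $O(e^{-(1-\varepsilon)ux})$ for $x\ge\min\ell$, locally uniformly in $w$. So $\operatorname{Hyp}(h_w)$ is dominated by a multiple of the convergent series for $(Z'/Z)(\frac12+(1-\varepsilon)u)$. It is therefore entire in $w$, and
$$-\partial_w\operatorname{Hyp}(h_w)\big|_{w=0}=-\sum_\ell\sum_{k\ge1}\frac{e^{-uk\ell}}{2k\sinh(k\ell/2)}=\log Z\big(u+\tfrac12\big).$$
Adding the three contributions proves (a) for $n=0$.

## 4. The induction step

Let $n\ge1$ and $a=n-\frac12$. Fix $u>a$, so that $s=u-a$ and $t=u+a$. Define
$$e_n=(2n-1)(g-1)+(n-1)q+\sum_m\Big\lfloor n-\frac nm\Big\rfloor .$$
We have
$$\Big\lfloor n-\frac nm\Big\rfloor=n-\frac nm-\frac{\alpha_m(-n)}m=a\Big(1-\frac1m\Big)+b_m(n-1),\tag{4}$$
and hence
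$$e_n+\frac q2=a\kappa+\sum_mb_m(n-1).\tag{5}$$

**Proposition 2.** *We have $\Phi_n(\frac12)=\Phi_{n-1}(\frac12)$ and $F_n(u)=s^{e_n}t^{e_n+q}F_{n-1}(u)$.*

*Proof.* Consider the lowering and raising operators
$$T=2iy^2\partial_{\bar z},\qquad R=2i\partial_z+\frac{2n-2}y=2i\,y^{2-2n}\,\partial_z\,y^{2n-2}.$$
Since $\operatorname{Im}\gamma z=y|\gamma'(z)|$, we have $T(f|_n\gamma)=(Tf)|_{n-1}\gamma$ for every $\gamma\in\mathrm{PSL}(2,\mathbb R)$. Integration by parts shows that $R$ is the formal adjoint of $T$, so also $R(f|_{n-1}\gamma)=(Rf)|_n\gamma$. Direct differentiation gives
$$RT=\Delta_n,\qquad TR=\Delta_{n-1}+2n-2 .$$

*Nonzero eigenvalues.* Let $T\colon H_n\to H_{n-1}$ now denote the closure of $T$ on smooth compactly supported differentials. Then $T^*T$ and $TT^*$ are self-adjoint and extend $RT$ and $TR$. By (ii), they equal $\Delta_n$ and $\Delta_{n-1}+2n-2$.

For $\lambda\ne0$, the map $T$ is an isomorphism between their $\lambda$-eigenspaces, with inverse $T^*/\lambda$. Since $a^2-(a-1)^2=2n-2$, corresponding eigenfunctions have the same parameter $r_k$. So the discrete sums in $\operatorname{Tr}_n$ and $\operatorname{Tr}_{n-1}$ differ only through $\lambda=0$, that is, at $r=ia$.

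*The eigenvalue zero.* The kernel of $\Delta_{n-1}+2n-2$ consists of the constants if $n=1$, and is zero otherwise.

The kernel of $\Delta_n$ consists of the holomorphic elements of $H_n$. Indeed, an element of $\ker T^*T=\ker T$ is holomorphic. Conversely, a holomorphic element of $H_n$ solves $\Delta_nf=0$ weakly, so it lies in the kernel by (ii).

Use the local coordinate $e^{2\pi iz}$ at a cusp, and the $m$-th power of a disc coordinate at a cone point. These elements then become the meromorphic $n$-differentials on the compactification of $X$ with poles of order at most $n-1$ at the cusps, at most $\lfloor n-n/m\rfloor$ at the cone points, and no other poles.

For $n=1$ this gives $d_1=g=e_1+1$. For $n\ge2$, (4) gives $\lfloor n-n/m\rfloor\ge(n-1)(1-1/m)$. So the degree of the corresponding line bundle exceeds $2g-2$ by at least $(n-1)\kappa>0$, and Riemann–Roch gives $d_n=e_n$. In both cases the dimensions of the two kernels differ by $e_n$.

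*The continuous spectrum.* We have $Ry^c=(c+2n-2)y^{c-1}$. Apply $R$ termwise to the Eisenstein series, which converge locally uniformly and hence as distributions. This gives
$$RE_i(\cdot,\sigma;n-1)=(\sigma+n-1)\,E_i(\cdot,\sigma;n).$$
Since $Ry^{2-\sigma-n}=(n-\sigma)y^{1-\sigma-n}$, comparing zeroth Fourier coefficients yields
$$\Phi_n(\sigma)=\frac{n-\sigma}{\sigma+n-1}\,\Phi_{n-1}(\sigma).\tag{6}$$
This continues $\Phi_n$ meromorphically, shows that $\Phi_n(\frac12)=\Phi_{n-1}(\frac12)$, and gives
$$\Big(\frac{\varphi_n'}{\varphi_n}-\frac{\varphi_{n-1}'}{\varphi_{n-1}}\Big)\big(\tfrac12+ir\big)=-\frac q{a+ir}-\frac q{a-ir}.$$

*Conclusion.* For even $h$, the three comparisons give
$$\operatorname{Tr}_n(h)=\operatorname{Tr}_{n-1}(h)+e_n\,h(ia)+\frac q{2\pi}\int_{\mathbb R}\frac{h(r)}{a+ir}\,dr.\tag{7}$$
Take $h=h_w$. The middle term is $e_n(st)^{-w}$. Lemma 1 applies to the last term with $L(z)=q\log(z+a)$. So $\operatorname{Tr}_n(h_w)$ inherits its convergence and its continuation to $w=0$ from $\operatorname{Tr}_{n-1}(h_w)$, and
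$$\log F_n(u)=\log F_{n-1}(u)+e_n\log(st)+q\log t .\qquad∎$$

**Proposition 3.** *We have $G_n(u)=s^{e_n}t^{e_n+q}G_{n-1}(u)$.*

*Proof.* Replacing $n$ by $n-1$ at fixed $u$ replaces $(s,t)$ by $(s+1,t-1)$. From $\Gamma(x+1)=x\Gamma(x)$ and $\Gamma_2(x+1)=\Gamma_2(x)/\Gamma(x)$ we get
$$\frac{I_n}{I_{n-1}}=(st)^{2n-1},\qquad\frac{P_n}{P_{n-1}}=\frac ts .$$

Write $\alpha=\alpha_m(n-1)$ and $b=b_m(n-1)=-b_m(-n)$. Then $\alpha_m(n)(m-\alpha_m(n))=(\alpha+1)(m-\alpha-1)$, including when $\alpha=m-1$. Hence $\beta_m(n)-\beta_m(n-1)=2b$. In $Q_{m,n}/Q_{m,n-1}$, all gamma factors cancel except those at the ends of the products:
$$\frac{Q_{m,n}}{Q_{m,n-1}}=m^{2b}\left(\frac{\Gamma(s/m)}{\Gamma(s/m+1)}\right)^{-b}\left(\frac{\Gamma(t/m+1)}{\Gamma(t/m)}\right)^{b}=(st)^{b}.$$
Multiplying these ratios and using (5) gives $G_n/G_{n-1}=(st)^{e_n+q/2}(t/s)^{q/2}=s^{e_n}t^{e_n+q}$. ∎

The factor $u^{A/2}Z(u+\frac12)$ does not depend on $n$. So Section 3 and Propositions 2 and 3 prove (a) for all $n$.

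## 5. Part (b)

As $s\to0$, we have $\Gamma(s)\sim1/s$, $\Gamma_2(s)\sim1/s$ and $\Gamma(s/m)\sim m/s$.

**The case $n\ge1$.** Here $u\to n-\frac12$ and $t\to2n-1$. Using the duplication formula $\Gamma(n)\Gamma(n+\frac12)=2^{1-2n}\sqrt\pi\,\Gamma(2n)$, we find
$$\begin{aligned}I_n&\sim s^{2n-1}\,e^{4\zeta'(-1)-2(n-\frac12)^2}(2\pi)^{2n-1}\Gamma_2(2n)^2\Gamma(2n)^{2n-1},\\P_n&\sim s^{-1}\cdot2\pi\cdot\frac{2^{2n-1}}{\pi\Gamma(2n)},\\Q_{m,n}&\sim s^{b_m(n-1)}\,m^{\beta_m(n)+b_m(-n)}\prod_{k=1}^{m-1}\Gamma\big(\tfrac km\big)^{b_m(k-n)}\prod_{k=0}^{m-1}\Gamma\big(\tfrac{2n+k}m\big)^{b_m(k+n)}.\end{aligned}$$
By (5), the total power of $s$ in $G_n$ is $e_n$. Thus $u^{A/2}G_n\sim(2n-1)^{d_n}\mathcal C_n\,s^{e_n}$, and (a) gives
$${\det}'\Delta_n=\mathcal C_n\lim_{s\to0}s^{e_n-d_n}Z(s+n).$$
For $n\ge2$ we have $e_n=d_n$, so the limit is $Z(n)$. For $n=1$ we have $e_1=d_1-1$, so the limit is $Z'(1)$.

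**The case $n=0$.** Here $t+1=s$. The function $P_0^{1/2}=\sqrt{2\pi}\,2^{-u}/\Gamma(u+1)$ is entire and equals $2$ at $s=0$. The functions $s^2I_0$ and $s^{1/m-1}Q_{m,0}$ extend holomorphically, without zeros, to $\operatorname{Re}s>-1$. Their values at $s=0$ are
$$(2\pi)^{-1}e^{4\zeta'(-1)-1/2}\qquad\text{and}\qquad m^{\beta_m(0)+\frac{1-m}m}\prod_{k=1}^{m-1}\Gamma\big(\tfrac km\big)^{2b_m(k)}.$$
Now $\kappa-\sum_m(1-1/m)=2g-2+q$, and $u\to-\frac12$. So $u^{A/2}G_0$ continues meromorphically to $\operatorname{Re}s>-1$, with
$$u^{A/2}G_0\sim(-1)^{1-n_0}\,\mathcal C_0\,s^{-(2g-2+q)}\qquad(s\to0).$$
Multiply by $Z(s)$ and divide by $(st)^{1-n_0}$, where $t\to-1$. This gives the formula for ${\det}'\Delta_0$ and completes the proof of the Theorem. ∎

## 6. Two remarks

**The resolvent trace formula.** The formula from which [T21] deduces the theorem is a by-product of the proof above. For $u,u_1>|n-\frac12|$, put $h(r)=(r^2+u^2)^{-1}-(r^2+u_1^2)^{-1}$ in (3) and (7). Close the contours to the right in $z=ir$, and use $\hat h(x)=e^{-ux}/(2u)-e^{-u_1x}/(2u_1)$ for $x>0$. With Proposition 3, this gives
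$$\operatorname{Tr}_n(h)=\Lambda(u)-\Lambda(u_1),\qquad\Lambda(u)=\frac1{2u}\frac d{du}\log\Big(u^{A/2}G_n(u)Z\big(u+\tfrac12\big)\Big),$$
which is [T21, Theorem 4.1].

**A sign.** Iterating (6) gives
$$\Phi_n(\sigma)=(-1)^n\frac{\Gamma(\sigma)^2}{\Gamma(\sigma+n)\Gamma(\sigma-n)}\,\Phi_0(\sigma).$$
The factor $(-1)^n$ is missing from [T21, (3.1)]. This does not affect the theorem, provided $A$ is computed from the constant terms of the Eisenstein series, which is how it is defined both there and here.
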